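\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Rs}{\mathscr{R}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Un}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\triv}{\{1\}}
\newcommand{\inv}{^{-1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\QZ}{QZ}
\DeclareMathOperator{\CC}{C}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}

\title{Sufficiently dense subgroups of simple locally compact groups\\ and the Schreier property}
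\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caprace, Reid and Wesolek proved that their class $\Rs$ of robustly monolithic groups is closed under taking non-discrete dense locally compact subgroups. We replace density by a finite condition: each $G\in\Rs$ has finitely many non-empty open subsets such that any non-discrete locally compact subgroup meeting all of them belongs to $\Rs$ modulo its quasi-center, which is discrete. This quasi-center cannot be avoided. We also strengthen the conclusion, by showing that the quotient of a group in $\Rs$ by its monolith is locally prosolvable. Conversely, every second countable locally compact group with an open prosolvable subgroup involving finitely many primes is such a quotient, and acts by outer automorphisms on a non-discrete compactly generated simple group. Thus the Schreier conjecture holds locally in $\Rs$, while the two global versions asked about by Caprace, Reid and Wesolek are false.
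\end{abstract}

\tableofcontents

\section{Introduction}

\begin{flushright}\small
\emph{Near enough is good enough.}\quad (Proverb)
\end{flushright}

Simplicity is not usually inherited by subgroups, however large: a topologically simple group may contain a dense free group. Among totally disconnected locally compact (t.d.l.c.) groups, this changes once the subgroup has a non-discrete locally compact topology of its own. By a \emph{locally compact subgroup} of $G$ we mean a subgroup $H$ equipped with a locally compact group topology for which the inclusion $H\to G$ is continuous.

Let $\Ss$ be the class of non-discrete, compactly generated, topologically simple t.d.l.c.\ groups. To describe their dense locally compact subgroups, Caprace, Reid and Wesolek \cite{CRW} introduced a larger class. A t.d.l.c.\ group is \emph{regionally expansive} if some compact open subgroup has trivial normal core in a compactly generated open subgroup. The \emph{monolith} $\Mon(G)$ is the intersection of the non-trivial closed normal subgroups of $G$. The class $\Rs\supseteq\Ss$ of \emph{robustly monolithic} groups consists of the t.d.l.c.\ groups whose monolith is non-discrete, topologically simple and regionally expansive. The main theorem of that paper \cite[Theorem~5.4.1]{CRW} says that if $G\in\Rs$ and $H$ is a non-discrete dense locally compact subgroup of $G$, then $H\in\Rs$.

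We address two questions raised by this theorem. \emph{How much density does it need? And how far from simple can $H$ be?}

\subsection{Sufficiently dense subgroups}

\begin{defn}
A \emph{test} for $G\in\Rs$ is a finite family of open subsets of $G$, each of which meets $\Mon(G)$. A subgroup \emph{passes} the test if it meets every member of the family.
\end{defn}

A dense subgroup passes all tests. Our first result says that a single test is enough. Recall that the \emph{quasi-center} $\QZ(H)$ consists of the elements of $H$ with open centralizer.

\begin{thm}[See Theorems~\ref{thm:main} and~\ref{thm:prosolvable}]\label{intro:main}
Every $G\in\Rs$ has a test such that the following hold for each non-discrete locally compact subgroup $H$ passing it.
\begin{enumerate}
\item $\QZ(H)$ is discrete, and $\widetilde H:=H/\QZ(H)$ belongs to $\Rs$.
\item $\widetilde H/\Mon(\widetilde H)$ has an open prosolvable subgroup.
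\item If the closure of $H$ in $G$ contains $\Mon(G)$, or if $H\to G$ is open, then $\QZ(H)=\triv$.
\end{enumerate}
\end{thm}

By (iii), this contains the main theorem of \cite{CRW}, as well as the fact that large compactly generated open subgroups of $G$ lie in $\Rs$ \cite[Theorem~5.2.2]{CRW}. For simple groups, the hypothesis can be expressed as transitivity on one coset space.

\begin{cor}[See Corollary~\ref{cor:S}]
Every $G\in\Ss$ has a compact open subgroup $U_0$ such that the conclusions of Theorem~\ref{intro:main} hold for all non-discrete locally compact subgroups $H$ with $HU_0=G$. If $H$ is moreover closed, with the induced topology, then $\Mon(\widetilde H)$ belongs to $\Ss$ and is cocompact in $\widetilde H$.
\end{cor}

In particular, this describes the non-discrete members of a neighborhood of $G$ in its Chabauty space. Approximations by discrete subgroups were studied by Caprace and Le Boudec \cite[Theorem~F]{CLB}, and limits of simple groups acting on trees by Caprace and Radu \cite{CR}. The form of the conclusion resembles the structure theory of Burger and Mozes \cite[\S1]{BM}, which assumes a quasiprimitive local action on a graph.

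One would like to conclude in Theorem~\ref{intro:main} that $H$ itself lies in $\Rs$. This is false for every choice of test.

\begin{prop}[See Proposition~\ref{prop:example}]
There is $G\in\Ss$ such that every test for $G$ is passed by a non-discrete closed subgroup with non-trivial quasi-center. Such a subgroup is not in $\Rs$.
\end{prop}

\subsection{The quotient by the monolith}

Part (ii) of Theorem~\ref{intro:main} is a local form of Schreier's conjecture that finite simple groups have solvable outer automorphism groups. Its proof does not use the classification of the finite simple groups.

Call an action by automorphisms \emph{outer} if it is continuous and no non-trivial element acts as an inner automorphism. Two global forms of the conjecture are put as questions at the end of \cite[\S8.3]{CRW}. They ask whether a locally compact group must be regionally elementary (see \cite[\S6]{CRW}) if it has an outer action on a group in $\Ss$, or if it has the form $G/\Mon(G)$ with $G\in\Rs$. It is shown there that such groups are locally pro-$\pi$ for a finite set of primes $\pi$. Reid \cite{Reid} later proved that $G/\Mon(G)$ is discrete when some open subgroup of $G$ is a non-trivial direct product. We determine exactly which second countable groups occur.

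\begin{thm}[See \S\ref{sec:proofSchreier}]\label{intro:Schreier}
For a second countable locally compact group $Q$, the following are equivalent.
\begin{enumerate}
\item $Q\cong G/\Mon(G)$ for some $G\in\Rs$.
\item $Q$ has an outer action on a group in $\Rs$.
\item $Q$ has an outer action on an abstractly simple group in $\Ss$.
\item $Q$ has an open prosolvable pro-$\pi$ subgroup, for some finite set of primes $\pi$.
\end{enumerate}
\end{thm}

The group $\mathrm{PSL}_2(\mathbf Q_p)$ satisfies (iv). It belongs to $\Ss$, so it is not regionally elementary \cite[Corollary~6.3.2]{CRW}.

\begin{cor}
Both questions of \cite[\S8.3]{CRW} have a negative answer.
\end{cor}

The local restrictions are best possible even for dense subgroups of simple groups.

\begin{thm}[See Theorem~\ref{thm:dense}]
Every second countable prosolvable pro-$\pi$ group, with $\pi$ finite, is isomorphic to $H/\Mon(H)$ for a non-discrete dense locally compact subgroup $H$ of a group in $\Ss$.
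\end{thm}

For such $H$, the possible quotients $H/\Mon(H)$ are thereby determined up to local isomorphism. We do not determine them up to isomorphism.

\subsection{Structure of article}

Section~2 collects background. Section~3 treats sufficiently dense subgroups and Section~4 proves local prosolvability. Section~5 constructs the outer actions and does not depend on Section~3. Section~6 contains the two remaining examples.

\section{Preliminaries}

Topological groups are Hausdorff, and $[g,h]:=ghg\inv h\inv$. For a finite abelian group $A$ and a set $X$, we write $A^X$ for the compact direct product and $A^{(X)}$ for the discrete direct sum. We use freely that discrete normal subgroups lie in the quasi-center.

\subsection{Robustly monolithic groups}

\begin{prop}[{\cite[\S5.1, Proposition~8.1.2 and Theorem~8.3.2]{CRW}}]\label{prop:known}
Let $G\in\Rs$ and $M:=\Mon(G)$.
\begin{enumerate}
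\item $G$ is regionally expansive, $\QZ(G)=\CC_G(M)=\triv$, and $G$ has an open pro-$\pi$ subgroup with $\pi$ finite.
\item Any non-trivial closed subgroup of $G$ normalized by $M$ contains $M$, belongs to $\Rs$ and has monolith $M$.
\item A locally compact group acting continuously and faithfully on $G$ by automorphisms is totally disconnected.
\end{enumerate}
\end{prop}

We need the expansiveness of $G$ to be witnessed by elements of the monolith.

\begin{lem}\label{lem:data}
Let $G\in\Rs$ and let $U\le G$ be a compact open subgroup. There are a finite symmetric set $\Sigma\subseteq\Mon(G)$ containing $1$ and an open normal subgroup $W$ of $U$ such that
\[
U\Sigma U=\Sigma U,\qquad sWs\inv\le U\ \text{ for all } s\in\Sigma,\qquad \bigcap_{g\in\grp\Sigma}gWg\inv=\triv.
\]
If $G\in\Ss$, we can arrange in addition that $G=\grp\Sigma U$.
\end{lem}

\begin{proof}
Put $M:=\Mon(G)$. The open subgroup $MU$ is regionally expansive by Proposition~\ref{prop:known}. So there is a finite symmetric set $\Sigma_0\subseteq M$ containing $1$ such that small open subgroups of $U$ have trivial core in $O:=\grp{\Sigma_0,U}$. If $G\in\Ss$, we may take $O=G$.

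The symmetric compact set $U\Sigma_0U$ is a finite union of cosets $sU$ with $s\in M$. Let $\Sigma$ consist of these representatives, their inverses and $1$. Then $\Sigma U=U\Sigma_0U$, whence $U\Sigma U=\Sigma U$ and $O=\grp\Sigma U$. Any sufficiently small open normal subgroup $W$ of $U$ now has the required properties.
\end{proof}

\subsection{Universal groups}\label{sec:universal}

For a countable set $Y$, we give $\Sym(Y)$ the topology of pointwise convergence. A closed subgroup is compact exactly when its orbits are finite. If $K$ is a compact open subgroup of a second countable group $M$, then the image of $M$ in $\Sym(M/K)$ is closed and has compact point stabilizers.

Let $T_Y$ be the Cayley graph of $\Gamma_Y:=\grp{r_y\ (y\in Y)\mid r_y^2=1}$. It is a tree, in which we give the edge $\{v,vr_y\}$ the color $y$. The \emph{local action} $\sigma(g,v)\in\Sym(Y)$ of $g\in\Aut(T_Y)$ at a vertex $v$ is defined by $g(vr_y)=g(v)r_{\sigma(g,v)y}$. An automorphism is specified by the vertex $g(1)$ and any family $(\sigma_v)$ of local actions satisfying
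\begin{equation}\label{eq:compatible}
\sigma_v(y)=\sigma_{vr_y}(y)\qquad\text{for all } v \text{ and } y.
\end{equation}
Taking $g(1)=1$ and constant families gives the continuous \emph{diagonal} embedding $\Sym(Y)\to\Aut(T_Y)$.

For $M\le\Sym(Y)$, let $\Un(M)$ be the group of automorphisms of $T_Y$ that preserve both parts of the bipartition and have all local actions in $M$. Call $M$ \emph{admissible} if $|Y|\ge3$ and $M$ is closed, transitive, compactly generated and generated by its point stabilizers, and these stabilizers are compact. The next result is due to Burger and Mozes \cite[\S3.2]{BM} for finite $Y$ and to Smith \cite{Smith} in general. We recall the argument in our notation.

\begin{prop}\label{prop:universal}
If $M$ is admissible, then $\Un(M)$ is an abstractly simple member of $\Ss$, with trivial centralizer in $\Aut(T_Y)$.
\end{prop}

\begin{proof}
The group $\Un(M)$ is closed. Point stabilizers of $M$ have finite orbits, so edge stabilizers of $\Un(M)$ have finite orbits and are compact and open. The stabilizer of the vertex $1$ is the semidirect product of a compact group with the diagonal copy of $M$. It is therefore compactly generated, generated by edge stabilizers, and transitive on the neighbors of $1$. The same holds at every vertex, since $\Gamma_Y$ normalizes $\Un(M)$.

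It follows that $\Un(M)$ is generated by the stabilizers of two adjacent vertices, and preserves no proper subtree and no end. Being defined by local actions, it has Tits' independence property (P). Under these conditions the subgroup generated by edge stabilizers, here the whole group, is simple \cite[Th\'eor\`eme~4.5]{Tits}. As $M$ does not act freely, each half-tree has non-trivial pointwise stabilizer, so $\Un(M)$ is non-discrete. Finally, each vertex is the only vertex fixed by its stabilizer, so the centralizer is trivial.
\end{proof}

\section{Sufficiently dense subgroups}

Throughout this section, we fix $G\in\Rs$ with monolith $M$, and $U$, $\Sigma$, $W$ as in Lemma~\ref{lem:data}. Let $\T_0$ be the test $\{sU\mid s\in\Sigma\}$.

\subsection{Tests and normal subgroups}

\begin{lem}\label{lem:escape}
Every subgroup $D$ passing $\T_0$ contains a finite symmetric set $F$ with $\grp FU=\grp\Sigma U$ and the following property. For every subgroup $V\le W$, the set
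\[
\partial V:=\Big(\bigcup_{f\in F}fVf\inv\Big)\setminus V
\]
lies in $U$ and contains an $\grp F$-conjugate of each non-trivial element of $V$. In particular, $F$ centralizes no non-trivial element of $W$.
\end{lem}

\begin{proof}
Choose $d_s\in D\cap sU$ and let $F:=\{d_s^{\pm1}\mid s\in\Sigma\}$. The set $\Sigma U=U\Sigma U$ is symmetric, so $FU=\Sigma U$, and $F^nU=(FU)^n=\Sigma^nU$ for all $n\ge1$. Hence $\grp FU=\grp\Sigma U$. Since $U$ normalizes $W$, it follows that $fWf\inv\le U$ for $f\in F$ and that the $\grp F$-conjugates of $W$ intersect trivially. Given $1\ne x\in V$, take $g\in\grp F$ of least word length with $gxg\inv\notin V$. Then $gxg\inv\in\partial V$.
\end{proof}

The next lemma is a uniform version of the simplicity of $M$. It involves no topology on $D$.

\begin{lem}\label{lem:test}
For every test $\T$ there is a test $\T'\supseteq\T\cup\T_0$ with the following property. If $D$ passes $\T'$ and $N$ is a normal subgroup of $D$ with $N\cap U\ne\triv$, then $N$ passes $\T$.
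\end{lem}

\begin{proof}
Let $x\in U\setminus W$. By Proposition~\ref{prop:known}(ii), the closed subgroup generated by the $M$-conjugates of $x$ contains $M$. Each $\Omega\in\T$ therefore contains a finite product $\prod_j m_jx^{\pm1}m_j\inv$ with $m_j\in M$. These finitely many memberships persist when $x$ varies in some open neighborhood $O_x$ and each $m_j$ varies in some open neighborhood. The latter neighborhoods form a test $\T_x$. Thus, if $D$ passes $\T_x$, every normal subgroup of $D$ meeting $O_x$ passes $\T$.

Cover the compact set $U\setminus W$ by $O_{x_1},\dots,O_{x_k}$ and put $\T':=\T\cup\T_0\cup\T_{x_1}\cup\dots\cup\T_{x_k}$. For $D$ and $N$ as in the statement, $N$ meets $U\setminus W$ by Lemma~\ref{lem:escape} with $V=W$. So $N$ meets some $O_{x_i}$ and passes $\T$.
\end{proof}

We set $\T_1:=\T_0'$ and $\T_2:=\T_1'$.

\subsection{Passing to a sufficiently dense subgroup}

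Here topological terms refer to the given topology of a locally compact subgroup, unless stated otherwise. The compactness argument in part (ii) below is adapted from \cite[Proposition~2.5]{CM}.

\begin{lem}\label{lem:flat}
Let $D$ be a non-discrete locally compact subgroup of $G$ passing $\T_1$.
\begin{enumerate}
\item $\QZ(D)\cap U=\triv$. Hence $\QZ(D)$ is the largest discrete normal subgroup of $D$.
\item $D$ has a smallest non-discrete closed normal subgroup, which we denote by $D^\flat$.
\end{enumerate}
\end{lem}

\begin{proof}
We first observe the following.
\begin{itemize}
\item[$(*)$] If $N$ is normal in $D$ with $N\cap U\ne\triv$, and $B\le D$ is non-discrete, then some $a\in N$ centralizes no open subgroup of $B$.
\end{itemize}
Indeed, $N$ passes $\T_0$, so it contains a finite set $F$ as in Lemma~\ref{lem:escape}. If $(*)$ failed, $F$ would centralize an open subgroup of $B$, and so a non-trivial element of $W$. Part (i) follows by taking $N=\QZ(D)$ and $B=D$.

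For (ii), let $\mathcal N$ be the set of non-discrete closed normal subgroups of $D$, and take $N_1,N_2\in\mathcal N$. For $a\in N_1$, the map $b\mapsto[a,b]$ is continuous from $N_2$ to $N_1\cap N_2$. If $N_1\cap N_2$ were discrete, each $a\in N_1$ would centralize an open subgroup of $N_2$, contrary to $(*)$. So $\mathcal N$ is closed under finite intersections.

Now apply Lemma~\ref{lem:escape} to $D$ and a compact open subgroup $V$ of $D$ contained in $W$. The set $\partial V$ is compact in $D$, and it meets every member of $\mathcal N$. It therefore meets $\bigcap\mathcal N$. Since $\partial V\subseteq U\setminus\triv$, part (i) shows that $\bigcap\mathcal N$ is non-discrete.
\end{proof}

\begin{thm}\label{thm:main}
Let $H$ be a non-discrete locally compact subgroup of $G$ passing $\T_2$. Then $\QZ(H)\cap U=\triv$ and $H/\QZ(H)\in\Rs$. If the closure of $H$ in $G$ contains $M$, or if $H\to G$ is open, then $\QZ(H)=\triv$.
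\end{thm}

\begin{proof}
Lemma~\ref{lem:flat} applies to $H$. Put $Z:=\QZ(H)$, so that $Z\cap U=\triv$, and let $D$ be the closure of $H^\flat Z$ in $H$. As $D$ is non-discrete and normal in $H$, it passes $\T_1$, and Lemma~\ref{lem:flat} applies to $D$ as well. The subgroups $D^\flat$ and $\QZ(D)$ are topologically characteristic in $D$, hence normal in $H$. Therefore
\[
D^\flat\ge H^\flat\qquad\text{and}\qquad\QZ(D)\le Z.
\]

Let $R$ be a closed normal subgroup of either $H$ or $D$ that properly contains $Z$. Then $R$ is non-discrete, so it contains $H^\flat$, and hence it contains $D$. This shows that $D/Z$ is the monolith of $H/Z$ and is topologically simple. It is non-discrete because $Z$ is discrete and $D$ is not.

Take $F\subseteq D$ as in Lemma~\ref{lem:escape} and a compact open subgroup $V$ of $D$ contained in $W$. Each non-trivial element of $V$ has an $\grp F$-conjugate in $U\setminus V$. That conjugate is outside $VZ$, since $VZ\cap U=V$. So $VZ/Z$ has trivial core in the compactly generated open subgroup $\grp{F,V}Z/Z$ of $D/Z$. Thus $D/Z$ is regionally expansive, and $H/Z\in\Rs$.

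Finally, $Z$ is discrete in the topology of $G$, so $Z$ and its normalizer are closed in $G$. If the closure of $H$ contains $M$, then $M$ normalizes $Z$. As $Z$ cannot contain $M$, Proposition~\ref{prop:known}(ii) gives $Z=\triv$. If $H\to G$ is open, then $Z\le\QZ(G)=\triv$.
\end{proof}

\begin{cor}\label{cor:S}
Suppose that $G\in\Ss$, with $\Sigma$ chosen so that $G=\grp\Sigma U$. There is a compact open subgroup $U_0$ such that every subgroup $H$ with $HU_0=G$ passes $\T_2$. If such an $H$ is closed and non-discrete in $G$, then the monolith of $H/\QZ(H)$ is cocompact and belongs to $\Ss$.
\end{cor}

\begin{proof}
Take $U_0$ so small that each member of $\T_2$ contains a left coset of $U_0$. The group $D$ of the previous proof passes $\T_0$, so $DU=G$ by Lemma~\ref{lem:escape}. If $H$ is closed, then $H=D(H\cap U)$ with $H\cap U$ compact. Moreover, $D$ is closed and cocompact in the compactly generated group $G$, so it is compactly generated.
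\end{proof}

\section{The quotient by the monolith}

\subsection{Local prosolvability}

The following argument compares the kernels of the actions on neighboring balls of a coset graph, in the spirit of the Thompson--Wielandt theorem (see \cite[\S2.1]{BM}).

\begin{thm}\label{thm:prosolvable}
For $G\in\Rs$, the group $G/\Mon(G)$ has an open subgroup that is second countable, prosolvable and pro-$\pi$ for a finite set of primes $\pi$.
\end{thm}

\begin{proof}
Take an open pro-$\pi$ subgroup $U$ with $\pi$ finite, and $\Sigma$, $W$ as in Lemma~\ref{lem:data}. Put $W_n:=\bigcap_{g\in\Sigma^n}gWg\inv$. As $U\Sigma^n\subseteq\Sigma^nU$, these are open normal subgroups of $U$. They decrease and have trivial intersection, so they form a basis of identity neighborhoods. Let $P_n$ be the image of $W_n$ in $G/\Mon(G)$. The $P_n$ form a basis of open normal subgroups of $P_0$, and it suffices to show that each $P_n/P_{n+1}$ is solvable.

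Let $s\in\Sigma$. We have $sW_ns\inv\le U$ and $W_n\le sUs\inv$, so $W_n$ and $sW_ns\inv$ normalize each other. Hence $A_s:=W_n\cap sW_ns\inv$ is normal in $W_n$ and contains $[W_n,sW_ns\inv]$. Since $s\in\Mon(G)$, the image of $A_s$ contains $[P_n,P_n]$.

Write $\Sigma=\{s_1,\dots,s_k\}$. Then $W_{n+1}=\bigcap_iA_{s_i}$ contains the iterated commutator $[A_{s_1},\dots,A_{s_k}]$. Consequently $P_{n+1}$ contains the $k$-th term of the lower central series of $[P_n,P_n]$, and $P_n/P_{n+1}$ is solvable.
\end{proof}

\subsection{Extensions by outer actions}

\begin{lem}\label{lem:outer}
If a locally compact group $Q$ has an outer action on $G\in\Rs$, then $G\rtimes Q$ belongs to $\Rs$ and has the same monolith as $G$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:known}(iii), $L:=G\rtimes Q$ is a t.d.l.c.\ group. Put $M:=\Mon(G)$. The normal subgroup $\CC_L(M)$ meets $G$ trivially, so it centralizes $G$. As the action is outer, it follows that $\CC_L(M)\le G$, and hence $\CC_L(M)=\triv$. Every non-trivial closed normal subgroup of $L$ therefore meets $M$ non-trivially, and so contains $M$.
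\end{proof}

\section{Outer actions on simple groups}

In this section $Q$ is a second countable t.d.l.c.\ group. Our main task is to make $Q$ act on a \emph{compactly generated} group, in analogy with Rips' construction \cite{Rips} of finitely generated normal subgroups with prescribed quotient. Simplicity is arranged afterwards.

\subsection{A gluing construction}

\begin{defn}
A \emph{$Q$-pair} $(M,K)$ consists of a second countable t.d.l.c.\ group $M$ with a continuous action of $Q$ by automorphisms, and a proper $Q$-invariant compact open subgroup $K$. We require that no non-trivial element of $Q$ induce the same permutation of $M/K$ as an element of $M$. The pair is \emph{compactly generated} if $M$ is.
\end{defn}

The next lemma is an equivariant substitute for an HNN extension, in which the associated subgroups need only be isomorphic up to compact kernels. It is a variant of the universal groups of \cite{BM,Smith}.

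\begin{lem}\label{lem:glue}
Let $(M,K)$ be a $Q$-pair and $I$ be a finite set with a fixed-point-free involution $i\mapsto\bar\imath$. For $i\in I$, let $P_i$ be a $Q$-invariant subgroup containing $K$, and let $\theta_i\colon P_i\to P_{\bar\imath}$ be a continuous $Q$-equivariant homomorphism with $\theta_i(K)\le K$. Assume the following.
\begin{enumerate}[label=(\alph*)]
\item The induced maps $\beta_i\colon P_i/K\to P_{\bar\imath}/K$ are bijections with $\beta_{\bar\imath}=\beta_i\inv$.
\item There is a finite set $\Sigma\subseteq M$ such that the only subgroup $L\supseteq K\cup\Sigma$ satisfying $\theta_i(L\cap P_i)\le L$ for all $i$ is $L=M$.
\end{enumerate}
Then there exists a compactly generated $Q$-pair.
\end{lem}

\begin{proof}
The group $\widehat M:=M\rtimes Q$ acts on $Y:=M/K$. Let $y_0$ be the trivial coset and $B_i:=P_iy_0$. The translates of $B_i$ partition $Y$, and the stabilizer of $B_i$ in $\widehat M$ is $\widehat P_i:=P_i\rtimes Q$. Extend $\theta_i$ to $\widehat P_i$ by the identity on $Q$. Then
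\begin{equation}\label{eq:equivariant}
\beta_i(hy)=\theta_i(h)\beta_i(y)\qquad(h\in\widehat P_i,\ y\in B_i).
\end{equation}

\emph{Step 1: a tree of copies of $Y$.} A \emph{label of type $i$} is a pair $(i,B)$ with $B$ a translate of $B_i$. The group $\widehat M$ permutes the labels with open stabilizers. Build a tree $T$, outwards from a vertex $v_0$, whose directed edges are labeled as follows: the edges leaving any vertex carry each label exactly once, and the reverse $\bar e$ of an edge $e$ of type $i$ has type $\bar\imath$. For each edge $e$, with label $(i,B)$, choose $m_e\in M$ such that $B=m_eB_i$.

Put $Y^*:=VT\times Y$ and call the sets $\{v\}\times Y$ \emph{sheets}. Define $\rho_i\colon Y^*\to Y^*$ by
\[
\rho_i(v,m_ey):=(w,m_{\bar e}\beta_i(y)),
\]
where $e$ is an edge of type $i$ from $v$ to $w$ and $y\in B_i$. By (a), $\rho_i$ is a permutation with inverse $\rho_{\bar\imath}$. Since $T$ is connected, we have:
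\begin{itemize}
\item[$(\dagger)$] An equivalence relation on $Y^*$ that relates any two points of a sheet, and relates each $x$ to each $\rho_i(x)$, has only one class.
\end{itemize}

\emph{Step 2: extending elements of $\widehat M$.} Given $h\in\widehat M$ and $v_1\in VT$, we define a map $\alpha\colon T\to T$ and elements $h_v\in Mh$ recursively, starting from $\alpha v_0:=v_1$ and $h_{v_0}:=h$. Let $e$ be an edge from $v$ to $w$ pointing away from $v_0$, with label $\ell$ of type $i$. Let $\alpha e$ be the edge leaving $\alpha v$ with label $h_v\ell$, and let $\alpha w$ be its endpoint. Then $m_{\alpha e}\inv h_vm_e\in\widehat P_i$, and we put
\begin{equation}\label{eq:recursion}
h_w:=m_{\overline{\alpha e}}\;\theta_i(m_{\alpha e}\inv h_vm_e)\;m_{\bar e}\inv .
\end{equation}
This element carries the label of $\bar e$ to that of $\overline{\alpha e}$. Hence $\alpha$ is locally bijective, so it is an automorphism of $T$.

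Let $g$ be the permutation $(v,y)\mapsto(\alpha v,h_vy)$ of $Y^*$. For $e$ as above and $y\in B_i$, equations \eqref{eq:equivariant} and \eqref{eq:recursion} give
\[
\rho_ig(v,m_ey)=\big(\alpha w,\ m_{\overline{\alpha e}}\,\theta_i(m_{\alpha e}\inv h_vm_e)\beta_i(y)\big)=g\rho_i(v,m_ey).
\]
The corresponding identity for $\bar e$ follows from $\rho_{\bar\imath}=\rho_i\inv$. So $g$ commutes with every $\rho_i$.

Take now $v_1=v_0$. Then $\alpha$ preserves the set of edges pointing away from $v_0$. As the $\theta_i$ are homomorphisms, \eqref{eq:recursion} shows that $h\mapsto g$ is an action of $\widehat M$ on $Y^*$. By induction on the distance from $v_0$, each vertex $v$ has an open stabilizer, on which $h\mapsto h_v$ is continuous. Hence the action is continuous. In particular, $Q$ acts continuously on $Y^*$, fixing $x_0:=(v_0,y_0)$ and acting on the sheet of $v_0$ as it does on $Y$.

\emph{Step 3: the new pair.} Let $M^*$ be the group of permutations of $Y^*$ that commute with all $\rho_i$ and have the form $(v,y)\mapsto(\alpha v,m_vy)$, with $\alpha\in\Sym(VT)$ and $m_v\in M$. It is closed, because the image of $M$ in $\Sym(Y)$ is closed. By Step~2, it can carry any sheet to any other by a prescribed element of $M$. In particular, it is transitive.

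Two points of a sheet have commensurate stabilizers in $M^*$, since $K$ has finite orbits on $Y$. The points $x$ and $\rho_i(x)$ have equal stabilizers. By $(\dagger)$, all point stabilizers are commensurate. So the stabilizer $K^*$ of $x_0$ has finite orbits, and is compact and open.

Each $q\in Q$ commutes with the $\rho_i$ and maps sheets to sheets by elements of $Mq$. It therefore normalizes $M^*$ and $K^*$. If $q\ne1$, its action on the sheet of $v_0$ shows that it does not act as an element of $M^*$. Thus $(M^*,K^*)$ is a $Q$-pair.

\emph{Step 4: compact generation.} Let $L^*\le M^*$ be generated by $K^*$ and finitely many elements carrying $x_0$ to the points $\rho_i(x_0)$ for $i\in I$ and $(v_0,sy_0)$ for $s\in\Sigma$. The translates of $L^*x_0$ are the classes of an $M^*$-invariant equivalence relation $\approx$. By transitivity, $x\approx\rho_i(x)$ for all $x$ and $i$. By Step~2, $\approx$ induces one and the same $M$-invariant equivalence relation $\sim$ on $Y$ in every sheet. So $L:=\{m\in M\mid my_0\sim y_0\}$ is a subgroup containing $K\cup\Sigma$.

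Let $p\in L\cap P_i$ and let $e$ be an edge of type $i$ leaving $v_0$. Then $(v_0,m_epy_0)\approx(v_0,m_ey_0)$. Applying $\rho_i$ gives $m_{\bar e}\theta_i(p)y_0\sim m_{\bar e}y_0$, so $\theta_i(p)\in L$. By (b), $L=M$. Now $(\dagger)$ shows that $L^*$ is transitive. As it contains $K^*$, it equals $M^*$.
\end{proof}

\subsection{Locally prosolvable groups}

In this subsection, $Q$ has an open prosolvable pro-$\pi$ subgroup $V$, where $\pi$ is finite and non-empty. Put $n:=2\prod_{p\in\pi}p$ and $A:=\Zb/n\Zb$. Prosolvability is used only in the next lemma.

\begin{lem}\label{lem:digraph}
There is a countable directed graph, with vertex set $Z$, arc set $\E$, and origin and terminus maps $o,t\colon\E\to Z$, on which $Q$ acts with open stabilizers, such that the following hold.
\begin{enumerate}
\item $Q$ acts faithfully on $Z$.
\item There is an action $(e,a)\mapsto e+a$ of $A$ on $\E$ that commutes with $Q$ and is simply transitive on each $\E_z:=o\inv(z)$.
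\item The map $t$ is surjective, and every vertex can be reached by a directed path from some fixed vertex $z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a basis of identity neighborhoods $V=V_0\ge V_1\ge\cdots$ in which $V_{k+1}$ is normal in $V_k$, of index $1$ or a prime in $\pi$. Choose homomorphisms $\chi_k\colon V_k\to A$ with kernel $V_{k+1}$. None of them is surjective. The set $Q/V$ is countable and each of its points is fixed by $V_k$ for large $k$. So we can choose $q_k\in Q$ such that $V_k$ fixes $q_kV$ and every point of $Q/V$ is some $q_kV$.

Let $Z:=\bigsqcup_kQ/V_k$. Let $\E$ consist of the symbols $[q,a]_k$ with $q\in Q$ and $a\in A$, subject to $[qu,a]_k=[q,\chi_k(u)+a]_k$ for $u\in V_k$. The groups $Q$ and $A$ act on the two coordinates. Define $o[q,a]_k:=qV_k$ and
\[
t[q,a]_k:=\begin{cases}quV_{k+1}\in Q/V_{k+1}&\text{if }a=\chi_k(u)\text{ with }u\in V_k,\\ qq_kV_0\in Q/V_0&\text{if }a\notin\chi_k(V_k).\end{cases}
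\]
These maps are well defined and equivariant, and (i) and (ii) hold. From the vertex $qV_k$ there are arcs to both $qV_{k+1}$ and $qq_kV_0$, so $t$ is surjective. Starting from $z_0:=V_0$, we reach every vertex $V_k$, hence all of $Q/V_0$, and hence all of $Z$.
\end{proof}

\begin{prop}\label{prop:pair}
There is a compactly generated $Q$-pair.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:glue} to a product $M_1\times M_2$. In $M_1$, a generator attached to an arc will produce a generator attached to its terminus. In $M_2$, generators attached to a vertex will produce those attached to its outgoing arcs.

\emph{The group $M_1$.} For a countable set $X$, let $\mathcal W(X):=A^{(X\times A)}\rtimes A^X$. We write the first factor multiplicatively, with basis $s_{x,a}$, and let $k\in A^X$ act by $ks_{x,a}k\inv=s_{x,a+k(x)}$. Now take $X:=A^{(Z)}$ and identify $Z$ with its standard basis, so that $\mathcal W(Z)\le\mathcal W(X)$. Let $E:=A^{(\E)}$, with basis $(b_e)$, act on $X$ so that $b_e$ is the translation by $t(e)$. Put
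\[
M_1:=\mathcal W(X)\rtimes E,\qquad K_1:=A^X.
\]

\emph{The group $M_2$.} Let $\Xi_z:=\E_z\times A$, and let $R:=\bigoplus_{z\in Z}\Sym(\Xi_z)$ with the discrete topology. Let $\Lambda$ be the compact group of all $\lambda\in A^{\E}$ whose \emph{slope} $\lambda(e+1)-\lambda(e)$ is independent of $e\in\E$. It acts on each $\Xi_z$ by $(e,a)\mapsto(e,a+\lambda(e))$, and so acts continuously on $R$. Put
\[
M_2:=R\rtimes\Lambda,\qquad K_2:=\{\lambda\in\Lambda\text{ of slope }0\}\cong A^Z.
\]
The subgroup $K_2$ is open. Fix $c\in\Lambda$ of slope $1$, so that $\Lambda=\grp{K_2,c}$. Let $s'_{z,a}\in R$ be the $n$-cycle $(e,a)\mapsto(e+1,a)$ supported on $\E_z\times\{a\}$. Let $b'_e\in R$ be the $n$-cycle $(e,a)\mapsto(e,a+1)$ supported on $\{e\}\times A$.

\emph{The pair.} Put $M:=M_1\times M_2$ and $K:=K_1\times K_2$. The action of $Q$ on the graph induces a continuous action on $M$ that preserves $K$. The cosets $b_eK$ are distinct, fixed by $K$, and permuted faithfully by $Q$. Since $Q$ fixes the trivial coset, it follows that $(M,K)$ is a $Q$-pair.

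\emph{The homomorphisms.} Consider the $Q$-invariant subgroups
\[
\begin{array}{lll}
C_1:=\mathcal W(Z),&\quad&J_1:=A^{X\setminus Z}\times K_2,\\[2pt]
C_{\bar1}:=\grp{s'_{z,a}\mid z\in Z,\ a\in A}\rtimes K_2,&&J_{\bar1}:=K_1,\\[2pt]
C_2:=E,&&J_2:=K,\\[2pt]
C_{\bar2}:=\grp{b'_e\mid e\in\E},&&J_{\bar2}:=K.
\end{array}
\]
In each case $J_i\le K$, and $P_i:=J_iC_i$ is a topological semidirect product $J_i\rtimes C_i$ containing $K$. There is a $Q$-equivariant isomorphism $C_1\to C_{\bar1}$ given by $s_{z,a}\mapsto s'_{z,a}$ and $A^Z\cong K_2$, and another $C_2\to C_{\bar2}$ given by $b_e\mapsto b'_e$. Both carry $K\cap C_i$ onto $K\cap C_{\bar\imath}$. Let $\theta_i$ be the projection $P_i\to C_i$ followed by the relevant isomorphism or its inverse. Then condition (a) of Lemma~\ref{lem:glue} holds.

\emph{Condition (b).} Take $\Sigma:=\{c,\ s_{0,0},\ s_{z_0,0}\}$, where the first index of $s_{0,0}$ is the zero of $X$. Let $L\supseteq K\cup\Sigma$ be a subgroup with $\theta_i(L\cap P_i)\le L$ for all $i$. Suppose that $s_{z,0}\in L$ for some $z\in Z$. Conjugating by $K$ and applying $\theta_1$, we find that $L$ contains $s'_{z,a}$ and $cs'_{z,a}c\inv$ for all $a\in A$.

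Fix $\xi=(e,a)\in\Xi_z$. Let $u$ and $v$ be the cycles of these two kinds that move $\xi$, so that $u\xi=(e+1,a)$ and $v\xi=(e+1,a+1)$. As $c$ is injective on $\E_z$, their supports meet only in $\xi$. Hence $[u,v]$ is a $3$-cycle with support
\[
\{(e,a),\ (e+1,a),\ (e+1,a+1)\}.
\]
As $\xi$ varies, these triples form a connected hypergraph on $\Xi_z$, so the $3$-cycles generate $\Alt(\Xi_z)$. Since $n$ is even, $u$ is an odd permutation, and so $\Sym(\Xi_z)\le L$.

For every $e\in\E_z$ we now have $b'_e\in L$, hence $b_e\in L$, and hence
\[
s_{t(e),0}=b_es_{0,0}b_e\inv\in L.
\]
By Lemma~\ref{lem:digraph}(iii), the argument therefore applies to all $z\in Z$. Thus $L$ contains $R$, $\Lambda$ and $E$. Since $t$ is surjective, $E$ is transitive on $X$, so $L$ also contains all $s_{x,a}$. We conclude that $L=M$, and Lemma~\ref{lem:glue} applies.
\end{proof}

\subsection{Passing to a simple group}\label{sec:proofSchreier}

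To obtain an admissible group we use a wreath product. The same device is used by Castellano et al.\ \cite[\S3]{Cetal}, who combine it with Smith's construction to build groups in $\Ss$ from linear profinite groups.

\begin{prop}\label{prop:admissible}
Suppose that $Q$ has an open prosolvable pro-$\pi$ subgroup with $\pi$ finite. Then there are an admissible group $M\le\Sym(Y)$ and a continuous injective homomorphism $Q\to\Sym(Y)$ whose image fixes a point, normalizes $M$ and meets $M$ trivially.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:pair}, there is a $Q$-pair $(N,K)$ with $N=\grp{K,\Sigma}$ and $\Sigma$ finite. Inside $N^3\rtimes\Sym(3)$, with the diagonal action of $Q$, consider the invariant open subgroups
\[
N^+:=\{(g_1,g_2,g_3)\tau\mid g_1g_2g_3\in K[N,N]\},\qquad K^+:=K^3\rtimes\Sym(3).
\]

Let $L\le N^+$ be generated by $K^+$ and the elements $(s,s\inv,1)$ with $s\in\Sigma$. As $L\cap N^3$ projects onto the first factor, $\{g\mid(g,1,1)\in L\}$ is normal in $N$. It contains $K$. It also contains $[s,s']$ for $s,s'\in\Sigma$, since $[(s,s\inv,1),(s',1,s'^{-1})]=([s,s'],1,1)$. So $L$ contains $(K[N,N])^3$, and passing to the abelian group $N/K[N,N]$ shows that $L=N^+$. Thus $N^+$ is compactly generated. It is generated by the conjugates of $K^+$, because $(s,s\inv,1)=[(s,1,s\inv),(1\,2)]$.

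Identify $Y:=N^+/K^+$ with the orbit of $(K,K,K)$ in $(N/K)^3$. It contains $(gK,g\inv K,K)$ and $(gK,K,g\inv K)$ for all $g\in N$, so $|Y|\ge3$. The image $M$ of $N^+$ in $\Sym(Y)$ is therefore admissible. The group $Q$ acts continuously on $Y$, fixes $(K,K,K)$ and normalizes $M$.

Suppose that $q\in Q$ acts on $Y$ as an element of $N^+$, necessarily some $(k_1,k_2,k_3)\tau\in K^+$. Compare the first coordinates of the images of the points just listed, with $g\notin K$. This shows that $\tau$ fixes $1$, and then that $q$ acts on $N/K$ as $k_1$. Hence $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:Schreier}]
Clearly (iii) implies (ii). By Lemma~\ref{lem:outer}, (iii) implies (i), and (ii) implies that $Q$ is a Hausdorff quotient of $L/\Mon(L)$ for some $L\in\Rs$. So each of (i) and (ii) implies (iv), by Theorem~\ref{thm:prosolvable}.

Assume (iv), and take $M$ as in Proposition~\ref{prop:admissible}. By Proposition~\ref{prop:universal}, $S:=\Un(M)$ is an abstractly simple member of $\Ss$. The diagonal action of $Q$ on $T_Y$ normalizes $S$, and gives a continuous action on $S$ by conjugation. If $q\in Q$ induces an inner automorphism, then $q\in S$, because $S$ has trivial centralizer. The local action of $q$ then lies in $M$, so $q=1$. This proves (iii).
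\end{proof}

\section{Examples}

\subsection{Sufficiently dense subgroups with non-trivial quasi-center}

Let $Y:=\{\pm1,\pm2,\pm3\}$, and let $B\le\Sym(Y)$ be the stabilizer of the partition into the pairs $\{i,-i\}$. The group $B$ is admissible, so $G:=\Un(B)\in\Ss$. Call a bi-infinite geodesic of $T_Y$ a \emph{line} if its edges are colored alternately $i$ and $-i$ for some $i$. An automorphism has all its local actions in $B$ exactly when it maps lines to lines.

For $n\ge2$, let $\Pi_n$ be the normal closure in $\Gamma_Y$ of the three elements $(r_ir_{-i})^n$. It is a non-trivial discrete subgroup of $G$. Let $H_n$ be its normalizer in $G$.

\begin{prop}\label{prop:example}
Each $H_n$ is closed and non-discrete with $\QZ(H_n)\ne\triv$, so $H_n\notin\Rs$. Every test for $G$ is passed by $H_n$ for all large $n$.
\end{prop}

\begin{proof}
The group $H_n$ is closed and $\Pi_n\le\QZ(H_n)$, so $H_n\notin\Rs$ by Proposition~\ref{prop:known}(i).

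Let $p\colon T_Y\to X_n:=\Pi_n\backslash T_Y$ be the covering map. The graph $X_n$ is the Cayley graph of a free product of three dihedral groups of order $2n$. It is thus a tree of $2n$-cycles, three through each vertex, and these cycles are the images of the lines. Every lift of an automorphism of $X_n$ normalizes $\Pi_n$ and maps lines to lines. So it lies in $H_n$ if it preserves the parts of the bipartition.

Relative to a base vertex, each other vertex of $X_n$ lies on one inward cycle and two outward cycles. At the base vertex all three are outward. An automorphism $\alpha$ of $X_n$ is obtained by choosing the image of the base vertex $p(1)$ and then, successively at each vertex, any bijection from its outward edges to those of its image that respects the pairing by cycles. These choices are independent. Hence non-trivial automorphisms fix arbitrarily large balls, and $H_n$ is non-discrete.

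Let $g\in G$ and $1\le r<n$. The map $p$ is injective on balls of radius $r$. Set $\alpha p(1):=p(g(1))$, and at each $p(v)$ with $d(1,v)<r$ make the choice given by $g$ at $v$. Then $\alpha p=pg$ on the ball of radius $r$ about $1$. The lift of $\alpha$ sending $1$ to $g(1)$ belongs to $H_n$ and agrees with $g$ on that ball. So each non-empty open subset of $G$ meets $H_n$ for all large $n$.
\end{proof}

\subsection{Dense subgroups with prescribed quotient}

Our last example combines Section~5 with a variant of Le Boudec's groups with almost prescribed local action \cite{LB}.

\begin{thm}\label{thm:dense}
Let $W$ be a second countable prosolvable pro-$\pi$ group with $\pi$ finite. There are $G\in\Ss$ and a non-discrete dense locally compact subgroup $H$ of $G$ with $H/\Mon(H)\cong W$.
\end{thm}

\begin{proof}
Let $(W_k)_{k\ge0}$ be a descending basis of open normal subgroups of $W$. Embed $W$ diagonally in $P:=\prod_kW/W_k$, and put $\Delta:=\bigoplus_kW/W_k$. Then $\Delta$ is dense and normal in $P$, its elements have open centralizers, and $\Delta\cap W=\triv$.

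Apply Proposition~\ref{prop:admissible} to $P$, and regard $P$ as a compact subgroup of $\Sym(Y)$. Both $M$ and $MP=M\rtimes P$ are admissible, so $S:=\Un(M)$ and $G:=\Un(MP)$ belong to $\Ss$. For $g\in G$, let $\phi_g(v)\in P$ be the projection of $\sigma(g,v)$. We have $\phi_{gh}(v)=\phi_g(hv)\phi_h(v)$.

Let $L$ consist of those $g\in G$ for which there is $\chi(g)\in W$ such that $\phi_g(v)\in\chi(g)\Delta$ for all $v$, and $\phi_g(v)=\chi(g)$ outside a finite set of \emph{singular} vertices. Then $L$ is a subgroup and $\chi\colon L\to W$ is a homomorphism. The elements with no singular vertex form the closed subgroup $L_0=S\rtimes W$ of $G$, where $W$ acts diagonally on $T_Y$.

Fix $g\in L$. Let $u\in L_0$ fix the singular vertices of $g$, and suppose that $\chi(u)$ centralizes the finitely many elements $\chi(g)\inv\phi_g(v)$. Such $u$ form an open subgroup of $L_0$. For every $v$ we have
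\[
\phi_{gug\inv}(gv)=\phi_g(uv)\chi(u)\phi_g(v)\inv=\chi(g)\chi(u)\chi(g)\inv,
\]
so $gug\inv\in L_0$. Hence $L$ has a group topology in which $L_0$ is open and keeps its topology. This makes $L$ a non-discrete locally compact subgroup of $G$, on which $\chi$ is continuous.

To see that $L$ is dense, take $g\in G$ and a finite subtree $T'$ containing $1$. For $v\in T'$, choose $\sigma_v$ in the dense subgroup $M\Delta$ of $MP$ that agrees with $\sigma(g,v)$ on the colors of the edges of $T'$ at $v$. Since $M$ is transitive, we can continue outwards with elements $\sigma_v\in M$ so that \eqref{eq:compatible} holds. This gives an element of $L$ that agrees with $g$ on $T'$.

By Theorem~\ref{thm:main}, $L\in\Rs$. Its monolith $N$ is dense in $G$, since $G$ is topologically simple, and lies in $\ker\chi$. The simple group $S$ is open in $\ker\chi$ and $N$ is non-discrete, so $S\le N$. Hence $H:=NW$ contains $L_0$. It is therefore open in $L$, and it is dense in $G$. Proposition~\ref{prop:known}(ii) gives $\Mon(H)=N$, and $\chi$ induces an isomorphism $H/N\cong W$.
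\end{proof}

\end{document}
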